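\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathsf D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Time-fractional accretive equations with L\'evy-type noise]{Maximal inequalities and well-posedness for time-fractional accretive equations driven by L\'evy-type processes in Banach spaces, with application to porous media and $q$-Laplace equations}
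\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_t^\alpha(u-u_0)+Au\ni F(u)+\partial_t^\gamma M(u)$, where $0<\alpha<1$, $A$ is an arbitrary nonlinear $m$-accretive operator in an $r$-smooth Banach space, and $M(u)$ is a L\'evy-type stochastic integral with Lipschitz coefficients. We prove well-posedness for $\gamma<1/r+\alpha(1-1/r)$, together with a maximal inequality in the Wiener case. Counterexamples show that this condition cannot be weakened, not even to include equality. The main tool is a pathwise inequality of It\^o type which uses only the H\"older continuity of the derivative of $|\cdot|^r$. As an application, time-fractional porous media and $q$-Laplace equations with multiplicative noise are solved for $\gamma<(1+\alpha)/2$.
\end{abstract}

\maketitle

\section{Introduction}

Evolution equations with a fractional time derivative describe diffusion in media with memory. Their stochastic versions are well understood when the principal part is linear; see \cite{CKK,DL,KKL,Zh} and the recent paper \cite{TH}. Much less is known when the principal part is nonlinear, as in the porous medium and $q$-Laplace equations. The first-order theory of such equations rests on It\^o's formula for the square of the norm, and this formula is lost when the time derivative is fractional. The monotonicity results of Liu, R\"ockner and da Silva \cite{LRS18,LRS21} therefore concern additive noise which is regular enough in space to be subtracted from the solution. To the best of our knowledge, well-posedness with multiplicative noise has remained open, apart from the elementary range in which the noise term is a function of time.

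The aim of this paper is to solve this problem for all $m$-accretive operators, and to find the exact range of parameters in which a solution is possible.

Let us describe the setting. Let $0<\alpha<1$, $\gamma\ge0$ and $1<r\le2$, and let $A$ be an $m$-accretive, possibly multivalued, operator in a separable $r$-smooth Banach space $(E,|\cdot|)$. We consider
\begin{equation}\label{eq}
\begin{split}
&\partial_t^\alpha(u-u_0)+Au\ni F(t,u)+\partial_t^\gamma M_t,\\
&M_t=\int_0^tG(s,u_s)\dd W_s+\int_0^t\!\!\int_Z\Xi(s,u_s,z)\,\tilde N(\mathrm ds,\mathrm dz).
\end{split}
\end{equation}
Here $W$ is a cylindrical Wiener process and $\tilde N$ is a compensated Poisson random measure. As usual in this setting, the Wiener term is present only if $r=2$. Writing $I^\alpha$ for the Riemann--Liouville integral, we understand \eqref{eq} in the integrated form
\begin{equation}\label{int}
u+I^\alpha Au\ni u_0+X,
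\end{equation}
where
\[
X_t=I^\alpha[F(\cdot,u)](t)+\int_0^t\frac{(t-s)^{\alpha-\gamma}}{\Gamma(1+\alpha-\gamma)}\dd M_s .
\]
The last integral makes sense in $L^r$ for $\gamma<\alpha+1/r$.

In the first part of the paper $X$ is a given deterministic function. We show that \eqref{int} is uniquely solvable as soon as $X$ has more than $\alpha/r$ derivatives in $L^r$. In particular, for H\"older continuous forcing terms vanishing at $0$, two solutions satisfy
\begin{equation}\label{intro1}
\sup_{t\le T}|u_t-\tilde u_t|\le C\big(|u_0-\tilde u_0|+\|X-\tilde X\|_{C^\theta([0,T];E)}\big)\qquad\text{for }\theta>\alpha/r,
\end{equation}
with $C$ independent of $A$. In the second part we prove that \eqref{eq} is well posed for Lipschitz coefficients whenever
\begin{equation}\label{gc}
\gamma<\gamma_c:=\frac1r+\alpha\Big(1-\frac1r\Big).
\end{equation}
This range always contains the Volterra case $\gamma=\alpha$, and for $r=2$ it reads $\gamma<(1+\alpha)/2$. For Wiener noise the solutions are continuous. If $u$ and $\tilde u$ are driven by $\int g\dd W$ and $\int\tilde g\dd W$, with $F=0$, then
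\begin{equation}\label{intro2}
\E\sup_{t\le T}|u_t-\tilde u_t|^p\le C\Big(\E|u_0-\tilde u_0|^p+\E\int_0^T\|g_s-\tilde g_s\|^p\dd s\Big)\qquad\text{for }p>2/\alpha .
\end{equation}

We will also show that \eqref{gc} is necessary for a general theory. For every $\gamma\in[\gamma_c,\alpha+1/r)$ there is an $m$-accretive operator in $\ell^r$ for which \eqref{eq}, with additive noise, has no solution. This interval contains the white noise case $r=2$, $\gamma=1$, $\alpha>1/2$. It also contains the endpoint $\gamma_c$, although for $\alpha=1$ the endpoint $\gamma_c=1$ is the classical It\^o equation.

Three approaches to \eqref{eq} are available in the literature. The first one uses the stochastic convolution with the resolvent family of a linear operator \cite{CKK,DL,KKL,TH,Zh}. It reaches the range $\gamma<\alpha+1/2$, but allows only lower order or small nonlinearities. The second one is the deterministic theory of accretive Volterra equations \cite{Gr} (see also \cite{Ak}). It requires $X=I^\alpha\varphi$ for a function $\varphi$, which for L\'evy-type noise means $\gamma<1/r$. The third one \cite{LRS18,LRS21} works in a Gelfand triple $V\subset E\subset V^*$ and replaces $u$ by $u-X$. It covers $\gamma<\alpha+1/2$, provided that the noise is additive and $X$ takes values in $V$. Our results remove both restrictions for $\gamma<(1+\alpha)/2$, and show that the second cannot simply be dropped for $\gamma>(1+\alpha)/2$. For first-order nonlinear equations with singular inputs we refer to R\u a\c scanu \cite{Ra} and Nerlich \cite{Ne}.

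Our method comes from the work of Zhu, Brze\'zniak and Liu \cite{ZBL} on linear stochastic convolutions, which builds on van Neerven and Zhu \cite{NZ}. Their idea is to apply a chain rule to a power $\psi$ of the norm, to use only the H\"older continuity of $\psi'$, and to discard the unbounded operator because of its sign. For a fractional derivative the chain rule has a nonnegative remainder, a fact which is basic in the deterministic theory (see \cite{Za}). We write $\partial_t^\alpha X$ in terms of second differences, following Marchaud \cite{SKM}. We then move one difference onto $\psi'(u)$ and absorb the result into that remainder. The price is the $r$-th power of the increments of $X$, which plays the role of the quadratic variation. In a Hilbert space, the time-integrated form of this estimate is a version of the known coercivity of $\partial_t^\alpha$ on $H^{\alpha/2}$ \cite{ER}.

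The paper is arranged as follows. Section \ref{s2} contains the pathwise theory. Maximal inequalities and the well-posedness of \eqref{eq} are proved in Section \ref{s3}, and the counterexamples are given in Section \ref{s4}. In Section \ref{s5} we apply the results to variational equations. Appendix \ref{aA} collects facts on fractional integrals, and Appendix \ref{aB} contains the inequality of It\^o type.

\section{Pathwise inequalities for time-fractional accretive equations}\label{s2}

Throughout the paper $E$ is a real separable Banach space whose norm is $r$-smooth, $1<r\le2$. This means that $\psi(x):=|x|^r$ has an $(r-1)$-H\"older continuous Fr\'echet derivative. Consequently, for some constant $L$,
\begin{equation}\label{smooth}
\psi(x+v)\le\psi(x)+\psi'(x)v+L|v|^r,\qquad \|\psi'(x)\|=r|x|^{r-1}.
\end{equation}
Hilbert spaces and the spaces $L^q$, $r\le q<\infty$, are examples.

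An operator $A\subset E\times E$ is accretive if $\psi'(x-\tilde x)(f-\tilde f)\ge0$ for all $(x,f),(\tilde x,\tilde f)\in A$. It is $m$-accretive if, in addition, $I+\lambda A$ is onto for $\lambda>0$. In that case $J_\lambda=(I+\lambda A)^{-1}$ is nonexpansive, the Yosida approximation $A_\lambda=(I-J_\lambda)/\lambda$ is Lipschitz and accretive, and $A_\lambda x\in AJ_\lambda x$; see \cite{Ba}.

Unless stated otherwise, functions of time are defined on $\R_+$ and extended by zero. We put
\[
w_\beta(t)=\frac{t_+^{\beta-1}}{\Gamma(\beta)},\qquad w=w_\alpha,\qquad I^\alpha f=w*f,\qquad \Delta_hX_t=X_t-X_{t-h}.
\]
We write $\|\cdot\|_p$ for the $L^p$ norm on $(0,T)$. For $0<\theta<1$ and $1\le p<\infty$ let
\[
[X]_{\theta,p}^p=[X]_{\theta,p,T}^p:=\|X\|_p^p+\int_0^1\|\Delta_hX\|_p^p\,\frac{\mathrm dh}{h^{1+\theta p}} .
\]
The space $\W^{\theta,p}$ consists of all $X:\R_+\to E$ for which this quantity is finite for every $T$. Constants $C$ and $c$ are positive and may change from line to line.

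\begin{prop}\label{apriori}
Let $\alpha/r<\theta<1$, $y_0\in E$, $f\in L^r_\loc(\R_+;E)$, $X\in\W^{\theta,r}$ and $y=y_0+X-I^\alpha f$. Then
\begin{equation}\label{energy}
\|y\|_r^r+\int_0^Tw_{1+\alpha}(T-t)\,\psi'(y_t)f_t\dd t\le C\big(|y_0|^r+\|y\|_r^{r-1}[X]_{\theta,r}+[X]_{\theta,r}^r\big).
\end{equation}
If $\psi'(y)f\ge0$ a.e., then the following inequalities hold:
\begin{enumerate}
\item $\|y\|_r\le C(|y_0|+[X]_{\theta,r})$;
\item $\|y\|_\infty\le C(|y_0|+[X]_{\theta,p})$, provided that $r/\alpha<p<\infty$ and $y$ is bounded on $[0,T]$.
\end{enumerate}
The constants depend only on $\alpha,r,L,\theta,p$ and an upper bound for $T$.
\end{prop}

\begin{proof}
By Theorem \ref{ito},
\[
\psi(y)+I^\alpha[\psi'(y)f]\le\psi(y_0)+R_1+R_2\quad\text{a.e.,}
\]
with $R_1,R_2$ as in \eqref{R}. Young's convolution inequality, H\"older's inequality and Lemmas \ref{kernel} and \ref{besov} give
\begin{align*}
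\|R_1\|_1&\le C\|y\|_r^{r-1}\int_0^\infty\|\Delta_hw\|_1\|\Delta_hX\|_r\,\mu(\mathrm dh)\le C\|y\|_r^{r-1}[X]_{\theta,r},\\
\|R_2\|_1&\le C\|w\|_1\int_0^\infty\|\Delta_hX\|_r^r\,\mu(\mathrm dh)\le C[X]_{\theta,r}^r .
\end{align*}
Integrating over $(0,T)$ we obtain \eqref{energy}, and (1) follows by Young's inequality.

Now let $p>r/\alpha$, and denote conjugate exponents by a prime. Then $w\in L^{(p/r)'}(0,T)$ and $1/p<\alpha/r<\theta$. Lemma \ref{kernel} gives $\|\Delta_hw\|_{p'}\le C(h\wedge1)^{\alpha-1/p}$. Hence, by Lemma \ref{besov},
\begin{align*}
\|R_1\|_\infty&\le C\|y\|_\infty^{r-1}\int_0^\infty\|\Delta_hw\|_{p'}\|\Delta_hX\|_p\,\mu(\mathrm dh)\le C\|y\|_\infty^{r-1}[X]_{\theta,p},\\
\|R_2\|_\infty&\le C\|w\|_{(p/r)'}\int_0^\infty\|\Delta_hX\|_p^r\,\mu(\mathrm dh)\le C[X]_{\theta,p}^r .
\end{align*}
Since $I^\alpha[\psi'(y)f]\ge0$, another application of Young's inequality proves (2).
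\end{proof}

From now on $A$ is $m$-accretive and
\begin{equation}\label{theta}
\alpha/r<\theta<\min\{\alpha,1/r\}.
\end{equation}
The following definition is modelled on the weak solutions of Brezis \cite{Br}; see also \cite{Ra}.

\begin{defn}
Let $u_0\in E$ and $X\in\W^{\theta,r}$. A function $u\in L^r_\loc(\R_+;E)$ is a \emph{strong solution} of \eqref{int} if $u+I^\alpha f=u_0+X$ for some $f\in L^r_\loc(\R_+;E)$ with $f\in Au$ a.e. It is a \emph{solution} if it is the limit in $L^r_\loc$ of strong solutions whose data converge to $(u_0,X)$ in $E\times\W^{\theta,r}$.
\end{defn}

Since $A_\lambda$ is Lipschitz, the equation
\begin{equation}\label{yos}
u^\lambda+I^\alpha A_\lambda u^\lambda=u_0+X
\end{equation}
has a unique solution $u^\lambda=\mathcal S_\lambda(u_0,X)$ in $L^r_\loc$. It is continuous if $X$ is.

\begin{thm}\label{det}
Let $u_0\in\overline{D(A)}$ and $X\in\W^{\theta,r}$.
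\begin{enumerate}
\item Equation \eqref{int} has a unique solution $u=\mathcal S(u_0,X)$, and $u^\lambda\to u$ in $L^r_\loc$ as $\lambda\to0$. Any two solutions satisfy
\begin{equation}\label{lip1}
\|u-\tilde u\|_r\le C\big(|u_0-\tilde u_0|+[X-\tilde X]_{\theta,r}\big).
\end{equation}
\item If, moreover, $X\in\W^{\theta,p}$ for some $p>r/\alpha$, then $u$ is continuous, $u(0)=u_0$, and $u^\lambda\to u$ locally uniformly. Any two such solutions satisfy
\begin{equation}\label{lip2}
\|u-\tilde u\|_\infty\le C\big(|u_0-\tilde u_0|+[X-\tilde X]_{\theta,p}\big).
\end{equation}
\end{enumerate}
Both estimates also hold for $\mathcal S_\lambda$, with constants independent of $A$ and $\lambda$.
\end{thm}

\begin{proof}
By accretivity, Proposition \ref{apriori} applies to the difference of two strong solutions, and to the difference of two solutions of \eqref{yos}. This gives \eqref{lip1}, uniqueness, and both estimates for $\mathcal S_\lambda$. For the last point note that $\theta p>1$ in case (2), so that $X$ and $u^\lambda$ are continuous.

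\textbf{Step 1.} Suppose that $(u_0,f_0)\in A$ and that $X$ is smooth on $\R$. Put $v^\lambda=\mathcal S_\lambda(u_0+\lambda f_0,X)$ and note that $A_\lambda(u_0+\lambda f_0)=f_0$. Define, for $t>0$,
\[
\hat v=v^\lambda-u_0-\lambda f_0,\qquad\hat f=A_\lambda v^\lambda-f_0,\qquad\varphi=\D X-f_0,
\]
where $\D$ is the fractional derivative \eqref{march}, and extend these functions by zero. Then
\[
\hat v+I^\alpha\hat f=I^\alpha\varphi,\qquad \hat f_t=A_\lambda(u_0+\lambda f_0+\hat v_t)-f_0\quad\text{for all }t\in\R .
\]
Hence $\psi'(\hat v)\hat f\ge0$ and $\psi'(\Delta_h\hat v)\Delta_h\hat f\ge0$. We apply \eqref{energy}, with zero data, to the pairs $(\hat v,\hat f-\varphi)$ and $(\Delta_h\hat v,\Delta_h\hat f-\Delta_h\varphi)$. This yields, uniformly in $\lambda$,
\[
\|\hat v\|_r\le C\|\varphi\|_r,\qquad\|\Delta_h\hat v\|_r\le C\|\Delta_h\varphi\|_r\le Ch^{1/r}\quad(h\le1).
\]
Put $e^\lambda=\lambda\hat f$. Since $\lambda A_\lambda$ is $2$-Lipschitz,
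\[
\|\Delta_he^\lambda\|_r\le Ch^{1/r},\qquad\|I^\alpha e^\lambda\|_r=\lambda\|I^\alpha\varphi-\hat v\|_r\le C\lambda .
\]
With the mollifiers $\rho_\e$ of Appendix \ref{aA} we have
\[
e^\lambda=(e^\lambda-\rho_\e*e^\lambda)+(\D\rho_\e)*I^\alpha e^\lambda,
\]
so $\|e^\lambda\|_r\le C\e^{1/r}+C_\e\lambda$. Therefore $\|e^\lambda\|_r\to0$. As $\theta<1/r$, dominated convergence gives $[e^\lambda]_{\theta,r}\to0$.

Now $J_\lambda v^\lambda=v^\lambda-e^\lambda-\lambda f_0$ satisfies
\[
J_\lambda v^\lambda+I^\alpha A_\lambda v^\lambda=u_0+X-e^\lambda .
\]
It is thus a strong solution with data $(u_0,X-e^\lambda)$. By \eqref{lip1} it converges in $L^r_\loc$, and its limit $u$ is a solution. It follows that $v^\lambda\to u$. Since $\|v^\lambda-u^\lambda\|_r\le C\lambda|f_0|$, also $u^\lambda\to u$.

\textbf{Step 2.} Keep the assumptions of Step 1 and let $p>r/\alpha$. The function $Y=I^\alpha\varphi=X-w_{1+\alpha}f_0$ is locally $\alpha$-H\"older on $\R$. Since $\theta<\alpha$, it belongs to $\W^{\theta,r}\cap\W^{\theta,p}$. Proposition \ref{apriori}(2) gives
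\[
\|\Delta_h\hat v\|_\infty\le C[\Delta_hY]_{\theta,p},
\]
and the right-hand side tends to $0$ as $h\to0$. So the family $(v^\lambda)$ is equicontinuous, and its convergence in $L^r_\loc$ is locally uniform. The same holds for $u^\lambda$, because $\|v^\lambda-u^\lambda\|_\infty\le C\lambda|f_0|$.

\textbf{Step 3.} For general data choose $u_0^n\in D(A)$ with $u_0^n\to u_0$, and put $X^n=\rho_{1/n}*X$. By \eqref{lip1}, the functions $\mathcal S(u_0^n,X^n)$ converge in $L^r_\loc$. A diagonal argument shows that the limit $u$ is a solution. Since the estimates for $\mathcal S_\lambda$ are uniform in $\lambda$, the convergence $u^\lambda\to u$ carries over from Steps 1 and 2, in $L^r_\loc$ in case (1) and locally uniformly in case (2). Letting $\lambda\to0$ in the estimate for $\mathcal S_\lambda$ gives \eqref{lip2}.
\end{proof}

\begin{rem}
Being the limit of $u^\lambda$, the solution does not depend on the choice of $\theta$. A locally H\"older function of order greater than $\alpha/r$ which vanishes at $0$ satisfies the hypotheses for a suitable $\theta$, so \eqref{intro1} follows. For instance, in a $2$-smooth space \eqref{int} can be solved path by path when $X$ is a fractional Brownian motion with Hurst index greater than $\alpha/2$.
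\end{rem}

\section{Maximal inequalities and well-posedness for L\'evy-type noise}\label{s3}

Let $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfy the usual hypotheses. Let $W$ be a cylindrical $(\mathcal F_t)$-Wiener process on a separable Hilbert space $U$, and let $N$ be an $(\mathcal F_t)$-Poisson random measure on $\R_+\times Z$ with $\sigma$-finite intensity $\mathrm dt\otimes\nu$. We write $\mathcal R(U,E)$ for the space of Gaussian radonifying operators, with norm $\|\cdot\|$. If $r<2$, all Wiener integrands are taken to be zero.

The space $E$ has martingale type $r$. We shall use the following inequalities for predictable integrands (see \cite[Section 2]{ZBL}):
\begin{align}
\E\Big|\int_0^t\!\!\int_Z\xi\dd\tilde N\Big|^r&\le C\,\E\int_0^t\!\!\int_Z|\xi|^r\dd\nu\dd s,\label{bdg1}\\
\E\Big|\int_0^tg\dd W\Big|^p&\le C\,\E\Big(\int_0^t\|g_s\|^2\dd s\Big)^{p/2}\qquad(r=2\le p<\infty).\label{bdg2}
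\end{align}
Put
\[
k=w_{1+\alpha-\gamma},\qquad H=\frac1r+\alpha-\gamma .
\]
Condition \eqref{gc} is equivalent to $H>\alpha/r$. We assume it throughout this section, and we fix $\theta<H$ satisfying \eqref{theta}.

\subsection{Maximal inequalities}
For predictable $f,g,\xi$ with values in $E$, $\mathcal R(U,E)$ and $E$, respectively, let
\[
\mathcal X(f,g,\xi)_t=I^\alpha f(t)+\int_0^tk(t-s)g_s\dd W_s+\int_0^t\!\!\int_Zk(t-s)\xi(s,z)\,\tilde N(\mathrm ds,\mathrm dz)
\]
and
\[
m_p(f,g,\xi;t)=\E\int_0^t\Big(|f_s|^p+\|g_s\|^p+\int_Z|\xi(s,z)|^p\,\nu(\mathrm dz)\Big)\dd s .
\]
If $m_r$ is finite for all $t$, then $\mathcal X_t$ is defined for a.e.\ $t$ and gives an adapted element of $L^r_\loc(\R_+;L^r(\Omega;E))$. It is the limit of its backward time averages, so it has a predictable version, which we use.

\begin{lem}\label{noise}
Suppose that either $p=r$, or $p\ge r=2$ and $\xi=0$. For every $T$ there is a nonnegative $K\in L^1(0,T)$, independent of $f,g,\xi$, such that
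\[
\E[\mathcal X(f,g,\xi)]_{\theta,p,t}^p\le\int_0^tK(s)\,m_p(f,g,\xi;t-s)\dd s,\qquad t\le T .
\]
\end{lem}

\begin{proof}
Let $m'$ be the derivative of $m_p$ in $t$, let $M=\int g\dd W+\iint\xi\dd\tilde N$, and let $\chi$ be a scalar kernel vanishing on $(-\infty,0]$. By \eqref{bdg1}, \eqref{bdg2} and Jensen's inequality, for $t\le T$,
\[
\E\Big|\int_0^t\chi(t-s)\dd M_s\Big|^p\le C\|\chi\|_r^{p-r}\,(|\chi|^r*m')(t),\qquad\E|(\chi*f)(t)|^p\le\|\chi\|_1^{p-1}\,(|\chi|*m')(t).
\]
We use the first bound with $\chi=k$ and $\chi=\Delta_hk$, and the second with $\chi=w$ and $\chi=\Delta_hw$. After integration in time, the claim holds with
\[
K=C\big(\|k\|_r^{p-r}k^r+\|w\|_1^{p-1}w\big)+C\int_0^1\big(\|\Delta_hk\|_r^{p-r}|\Delta_hk|^r+\|\Delta_hw\|_1^{p-1}|\Delta_hw|\big)\frac{\mathrm dh}{h^{1+\theta p}} .
\]
Choose $\eta\in(\theta,H\wedge1)$. By Lemma \ref{kernel},
\[
\|K\|_1\le C+C\int_0^1(h^{\eta p}+h^{\alpha p})\,h^{-1-\theta p}\dd h<\infty.\qedhere
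\]
\end{proof}

In particular, $\mathcal X$ has paths in $\W^{\theta,r}$, and we may apply $\mathcal S$ path by path.

\begin{thm}\label{max}
Let $u_0\in L^r(\Omega,\mathcal F_0;\overline{D(A)})$, and let $m_r(f,g,\xi;t)<\infty$ for all $t$. Then $u=\mathcal S(u_0,\mathcal X(f,g,\xi))$ has a predictable version, and the Yosida approximations converge to it in $L^r(\Omega\times(0,T);E)$. Two such processes satisfy, for $t\le T$,
\begin{equation}\label{max1}
\E\int_0^t|u_s-\tilde u_s|^r\dd s\le C\,\E|u_0-\tilde u_0|^r+C\int_0^tK(s)\,m_r(f-\tilde f,g-\tilde g,\xi-\tilde\xi;t-s)\dd s .
\end{equation}
Suppose further that $r=2$, $\xi=0$, $p>2/\alpha$, $u_0\in L^p(\Omega;E)$ and $m_p<\infty$. Then $u$ is continuous, the convergence holds in $L^p(\Omega;C([0,T];E))$, and two such processes satisfy
\begin{equation}\label{max2}
\E\sup_{s\le t}|u_s-\tilde u_s|^p\le C\,\E|u_0-\tilde u_0|^p+C\int_0^tK(s)\,m_p(f-\tilde f,g-\tilde g,0;t-s)\dd s .
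\end{equation}
The same estimates hold for the Yosida approximations, uniformly in $\lambda$.
\end{thm}

\begin{proof}
The estimates follow from Theorem \ref{det} and Lemma \ref{noise}. Each $u^\lambda$ is predictable, being the limit of the Picard iterates for \eqref{yos}.

Fix $x\in D(A)$ and compare $u^\lambda$ with $\mathcal S_\lambda(x,0)$, which converges locally uniformly. For small $\lambda$ this gives $\|u^\lambda\|_r\le C(1+|u_0|+[\mathcal X]_{\theta,r})$. In the second case it also gives $\|u^\lambda\|_\infty\le C(1+|u_0|+[\mathcal X]_{\theta,p})$. Dominated convergence now turns the pathwise convergence of Theorem \ref{det} into the asserted convergence, and the predictability of $u$ follows.
\end{proof}

Since $K\in L^1$, inequality \eqref{max2} implies \eqref{intro2}.

\subsection{Multiplicative noise}

\begin{assu}\label{lipschitz}
The maps $F:\R_+\times E\to E$, $G:\R_+\times E\to\mathcal R(U,E)$ and $\Xi:\R_+\times E\times Z\to E$ are measurable. For all $t\ge0$ and $x,y\in E$,
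\begin{gather*}
|F(t,x)-F(t,y)|^r+\|G(t,x)-G(t,y)\|^r+\int_Z|\Xi(t,x,z)-\Xi(t,y,z)|^r\,\nu(\mathrm dz)\le C|x-y|^r,\\
|F(t,0)|^r+\|G(t,0)\|^r+\int_Z|\Xi(t,0,z)|^r\,\nu(\mathrm dz)\le C .
\end{gather*}
\end{assu}

For a predictable process $v$ we write $\mathcal X(v)=\mathcal X(F(\cdot,v),G(\cdot,v),\Xi(\cdot,v,\cdot))$. A \emph{solution} of \eqref{eq} is a predictable $u\in L^r_\loc(\R_+;L^r(\Omega;E))$ such that $u=\mathcal S(u_0,\mathcal X(u))$ almost surely.

\begin{thm}\label{main}
Let $A$ be $m$-accretive in $E$, let $0\le\gamma<\gamma_c$, and let Assumption \ref{lipschitz} hold. For every $u_0\in L^r(\Omega,\mathcal F_0;\overline{D(A)})$, equation \eqref{eq} has a unique solution. It is the limit in $L^r(\Omega\times(0,T);E)$ of the solutions of \eqref{eq} with $A$ replaced by $A_\lambda$, and
\[
\E\int_0^T|u_t-\tilde u_t|^r\dd t\le C\,\E|u_0-\tilde u_0|^r .
\]
If $r=2$, $\Xi=0$ and $u_0\in L^p(\Omega;E)$ with $p>2/\alpha$, then $u$ has continuous paths. In this case the convergence and the Lipschitz dependence on $u_0$ hold in $L^p(\Omega;C([0,T];E))$.
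\end{thm}

\begin{proof}
Fix $T$, and put $\Lambda v=\mathcal S(u_0,\mathcal X(v))$ and $\Lambda_\lambda v=\mathcal S_\lambda(u_0,\mathcal X(v))$. By Theorem \ref{max}, these maps act on the predictable elements of $L^r(\Omega\times(0,T);E)$. We use the equivalent norm
\[
\|v\|_{(\beta)}^r=\sup_{t\le T}e^{-\beta t}\,\E\int_0^t|v_s|^r\dd s .
\]
By \eqref{max1} and Assumption \ref{lipschitz},
\[
\|\Lambda v-\Lambda\tilde v\|_{(\beta)}^r\le C\int_0^Te^{-\beta s}K(s)\dd s\;\|v-\tilde v\|_{(\beta)}^r,
\]
and the same bound holds for $\Lambda_\lambda$. For large $\beta$, all these maps are therefore $\frac12$-Lipschitz. Their fixed points $u$ and $u^\lambda$ satisfy
\[
\|u^\lambda-u\|_{(\beta)}\le2\|\Lambda_\lambda u-\Lambda u\|_{(\beta)}\to0 .
\]
The dependence on $u_0$ follows from \eqref{max1} in the same way. By uniqueness, the solutions for different $T$ are consistent.

For the last assertion we repeat the argument with \eqref{max2}, on the space of continuous adapted processes with the norm $(\sup_{t\le T}e^{-\beta t}\,\E\sup_{s\le t}|v_s|^p)^{1/p}$. The resulting fixed point is a solution, so it coincides with $u$.
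\end{proof}

\begin{rem}
If only $A+\omega I$ is $m$-accretive for some $\omega>0$, the term $\omega u$ can be moved into $F$.
\end{rem}

\section{Optimality of the condition on $\gamma$}\label{s4}

The operators in this section are triangular. One group of coordinates absorbs the noise, and the energy which it dissipates drives a further coordinate.

\begin{thm}\label{counter}
Let $\gamma_c\le\gamma<\alpha+1/r$ and $E=\ell^r$. There exist a densely defined $m$-accretive operator $A$, which is a direct sum of Lipschitz maps on finite-dimensional blocks, a Poisson random measure, and a deterministic $\xi$ with $\sup_t\int_Z|\xi(t,z)|^r\,\nu(\mathrm dz)<\infty$, having the following property. For $u_0=0$ and $X=\mathcal X(0,0,\xi)$, almost surely,
\begin{enumerate}
\item no function in $L^1(0,1;E)$ satisfies \eqref{int} block by block;
\item the Yosida approximations satisfy $\|u^\lambda\|_{L^1(0,1;E)}\to\infty$ as $\lambda\to0$.
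\end{enumerate}
If $r=2$, the same holds with $X=\mathcal X(0,g,0)$ for a bounded deterministic $g$. If $r=2$ and $\gamma>\gamma_c$, then $A$ is the part in $\ell^2$ of a strongly monotone Lipschitz map $V\to V^*$ in a Gelfand triple.
\end{thm}

\begin{proof}
Our assumption means that $0<H\le\alpha/r$. Let $\zeta$ be a compensated standard Poisson process or, if $r=2$, a standard Brownian motion. Put
\[
Y(t)=\int_0^{t\wedge1}k(t-s)\dd\zeta_s .
\]
Let $a:\R\to\R$ be a nondecreasing Lipschitz function with $a(0)=0$, to be chosen below, and let $b(v)=\int_0^va'(s)^{1/r}\dd s$. By H\"older's inequality,
\begin{equation}\label{ab}
|b(v)-b(\tilde v)|^r\le|a(v)-a(\tilde v)|\,|v-\tilde v|^{r-1}.
\end{equation}
We denote by $Q$ the solution of $Q+I^\alpha a(Q)=Y$.

\textbf{Step 1. One block.} Given $d\in\N$ and $\sigma>0$, put $\eta=\sigma d^{-H}$ and
\[
\hat a(v)=d^\alpha\eta\,a(v/\eta),\qquad\hat b(v)=d^{\alpha/r}\eta\,b(v/\eta).
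\]
The pair $\hat a,\hat b$ again satisfies \eqref{ab}. On $\ell^r_{d+1}$ define
\[
B(v_1,\dots,v_d,z)=\big(\hat a(v_1),\dots,\hat a(v_d),\,z-\Phi(v)\big),\qquad\Phi(v)=\Big(\sum_{j=1}^d|\hat b(v_j)|^r\Big)^{1/r}.
\]
Then $B$ is Lipschitz and $B(0)=0$. Let $\delta$ denote the difference of the values at two points $x=(v,z)$ and $\tilde x$. By \eqref{ab},
\[
|\delta\Phi|^r\le\sum_j|\delta\hat a(v_j)|\,|\delta v_j|^{r-1}.
\]
It follows that
\[
r^{-1}\psi'(\delta x)(\delta B)\ge|\delta\Phi|^r+|\delta z|^r-|\delta\Phi|\,|\delta z|^{r-1}\ge0 .
\]
So $B$ is accretive. Being Lipschitz, it is $m$-accretive.

We drive the coordinate $v_j$ by the increments of $t\mapsto\sigma d^{-1/r}\zeta_{td}$ during the interval $((j-1)/d,j/d]$, and put no noise on $z$. By scaling, the $j$-th component of $X$ is $\eta Y_j(td-j+1)$, where $Y_1,\dots,Y_d$ are independent copies of $Y$. Let $Q_j$ be the corresponding copies of $Q$. The unique solution of the block equation is given by
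\[
v_j(t)=\eta\,Q_j(td-j+1),\qquad z+I^\alpha z=I^\alpha\Phi(v).
\]
Integrating the last identity over $(0,1)$ and using $\Phi\ge0$, we find
\begin{equation}\label{zlow}
\|z\|_{L^1(0,1)}\ge c\int_0^{1/2}\Phi(v(t))\dd t=c\,\sigma\,\Theta_d,
\end{equation}
where $c$ depends only on $\alpha$ and
\[
\Theta_d=d^{\alpha/r-H}\int_0^{1/2}\Big(\sum_{j=1}^d|b(Q_j(td-j+1))|^r\Big)^{1/r}\dd t .
\]
In the next two steps we choose $a$ so that, for some $c_1>0$,
\begin{equation}\label{claim}
\liminf_{d\to\infty}\PP(\Theta_d\ge n)\ge2c_1\qquad\text{for every }n .
\end{equation}

\textbf{Step 2. The case $\gamma>\gamma_c$.} Take $a(v)=b(v)=v$. Keeping only the term $j=\lceil td\rceil$ in the sum, we get
\[
\Theta_d\ge d^{\alpha/r-H}\cdot\frac1d\sum_{j\le d/2}\|Q_j\|_{L^1(0,1)} .
\]
The summands are independent, identically distributed, and not almost surely zero. Since $H<\alpha/r$, the law of large numbers gives \eqref{claim}.

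\textbf{Step 3. The case $\gamma=\gamma_c$.} Put
\[
\beta=\gamma-\alpha=\frac{1-\alpha}{r},\qquad m=1+\frac\alpha\beta,\qquad\varpi(t)=1\wedge t^{-\beta}.
\]
Since $m\beta=\gamma<1$, we have $I^\alpha(\varpi^m)\le C\varpi$ on $\R_+$.

The function $Y$ is continuous, almost surely in the Brownian case and on the event of no jump in $[0,1]$ in the Poisson case. Integration by parts shows that $t^\beta Y(t)\to\zeta_1/\Gamma(1-\beta)$ as $t\to\infty$, and this limit is nonzero in both situations. Hence there are $R\ge c_0>0$ and $t_0\ge1$ such that the event
\[
\Omega_0=\{|Y|\le R\varpi\text{ on }\R_+\}\cap\{|Y|\ge2c_0\varpi\text{ on }[t_0,\infty)\}
\]
has positive probability.

Define $a$ by $a'(v)=\e(|v|\wedge2R)^{m-1}$. If $\e$ is small, then $|q|\le2R\varpi$ implies $|I^\alpha a(q)|\le c_0\varpi$. On $\Omega_0$, the Picard iterates for $Q$, started at $Y$, therefore stay within $c_0\varpi$ of $Y$. Consequently $c_0\varpi\le|Q|\le2R$ on $[t_0,\infty)$. For $|v|\le2R$ we have $|b(v)|^r=c|v|^{r+m-1}$, and $\beta(r+m-1)=1$. Thus
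\[
|b(Q(t))|^r\ge c/t\qquad\text{for }t\ge t_0,\text{ on }\Omega_0 .
\]
Let $\Omega_j$ be the event $\Omega_0$ for $Y_j$. Since $H=\alpha/r$, we obtain
\[
\Theta_d\ge c\int_0^{1/2}S(t)^{1/r}\dd t,\qquad S(t)=\sum_{j\ge1:\ td-j+1\ge t_0}\frac{1_{\Omega_j}}{td-j+1} .
\]
For large $d$ we have $S\le C\log d$ on $[0,\frac12]$ and $\E S\ge c\log d$ on $[\frac14,\frac12]$. So the random variable $\int_0^{1/2}S^{1/r}\dd t$ is at most $C(\log d)^{1/r}$. Because $S^{1/r}\ge(C\log d)^{1/r-1}S$, its mean is at least $c(\log d)^{1/r}$. It therefore exceeds half of this lower bound with probability bounded away from zero. This proves \eqref{claim}.

\textbf{Step 4. The direct sum.} Let $\sigma_n=n^{-2}$, and choose $d_n$ with $\PP(\Theta_{d_n}\ge n^3)\ge c_1$. Let $B_n$ be the corresponding blocks, driven by independent copies of $\zeta$. Their $\ell^r$-sum is isometric to $\ell^r$. Let $A=\bigoplus_nB_n$ on its maximal domain. The resolvents of the $B_n$ are nonexpansive and fix $0$, so $A$ is $m$-accretive, and its domain contains all finitely supported vectors.

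Let $e^n_j$ be the $j$-th unit vector of block $n$. In the Poisson case the noise corresponds to
\[
Z=\N,\qquad\nu(\{n\})=d_n,\qquad\xi(t,n)=\sigma_nd_n^{-1/r}e^n_{\lceil td_n\rceil}\quad(0<t\le1).
\]
In the Brownian case $g_t$ maps the $n$-th basis vector of $U=\ell^2$ to $\sigma_ne^n_{\lceil td_n\rceil}$. Both coefficients are zero for $t>1$. The required bounds hold because $\sum_n\sigma_n^r<\infty$. Since $H>0$, we have $X\in L^r(0,1;E)$ almost surely.

Let $z^n$ be the last coordinate of the solution in block $n$. By \eqref{zlow} and the second Borel--Cantelli lemma, $\sup_n\|z^n\|_{L^1(0,1)}=\infty$ almost surely. This proves (1).

The operator $A_\lambda$ also acts block by block. The maps $(B_n)_\lambda=B_n(I+\lambda B_n)^{-1}$ are Lipschitz uniformly in $\lambda$, and $|(B_n)_\lambda x-B_nx|\le C_n\lambda|x|$. By Gronwall's inequality, each block of $u^\lambda$ converges in $L^1(0,1)$ to the solution of its block equation. Hence
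\[
\liminf_{\lambda\to0}\|u^\lambda\|_{L^1(0,1;E)}\ge\sup_n\|z^n\|_{L^1(0,1)}=\infty,
\]
which is (2).

Finally, if $r=2$ and $a(v)=v$, then $B_n(v,z)=(d_n^\alpha v,\,z-d_n^{\alpha/2}|v|)$. The direct sum is strongly monotone and Lipschitz from $V$ to $V^*$, where $\|x\|_V^2=\sum_n(d_n^\alpha|v^n|^2+|z^n|^2)$.
\end{proof}

\section{Application to stochastic porous media and $q$-Laplace equations}\label{s5}

In this section $E$ is a separable Hilbert space, so $r=2$. Let $V\subset E\subset V^*$ be a Gelfand triple with $V$ separable and reflexive. Let $\mathcal A:V\to V^*$ be hemicontinuous and monotone, and suppose that, for some $1<q<\infty$,
\begin{equation}\label{var}
\langle\mathcal Av,v\rangle\ge c\|v\|_V^q-C(1+|v|^2),\qquad\|\mathcal Av\|_{V^*}\le C(1+\|v\|_V^{q-1}).
\end{equation}
It is standard that the part $A$ of $\mathcal A$ in $E$ is $m$-accretive and densely defined; see \cite{Ba}. We show that the solution of Theorem \ref{main} satisfies the equation in the usual variational sense.

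\begin{thm}\label{varthm}
Let $0\le\gamma<(1+\alpha)/2$, let Assumption \ref{lipschitz} hold, and let $u_0\in L^2(\Omega,\mathcal F_0;E)$. There is a unique predictable process $u$ such that
\[
\E\int_0^T(|u_t|^2+\|u_t\|_V^q)\dd t<\infty\quad\text{for all }T,
\]
and
\[
u+I^\alpha\mathcal Au=u_0+\mathcal X(u)\quad\text{in }V^*,\quad\mathrm dt\otimes\PP\text{-a.e.}
\]
It coincides with the solution of Theorem \ref{main}.
\end{thm}

\begin{proof}
We first consider deterministic data $u_0\in E$ and $X\in\W^{\theta,2}$. Let $u^n$ be strong solutions approximating $u=\mathcal S(u_0,X)$, and put $f^n=\mathcal Au^n$. Apply \eqref{energy} on $(0,2T)$ to the pair $(u^n,f^n)$. Together with \eqref{var} and \eqref{lip1}, this gives
\begin{equation}\label{Vbound}
\limsup_{n\to\infty}\int_0^T\|u_t^n\|_V^q\dd t\le C\big(1+|u_0|^2+[X]_{\theta,2,2T}^2\big).
\end{equation}
Along a subsequence, $u^n\to u$ weakly in $L^q(0,T;V)$, $f^n\to f$ weakly in $L^{q'}(0,T;V^*)$, and $\int_0^T\langle f^n,u^n\rangle\dd t$ converges to some number $l$. In the limit, $u+I^\alpha f=u_0+X$ in $V^*$.

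Inequality \eqref{energy} on $(0,2T)$, applied to $u^n-u^j$, and the monotonicity of $\mathcal A$ show that
\[
\int_0^T\langle f^n-f^j,u^n-u^j\rangle\dd t\to0\qquad\text{as }n,j\to\infty .
\]
Letting first $j\to\infty$ and then $n\to\infty$, we get $l=\int_0^T\langle f,u\rangle\dd t$. Hence $\int_0^T\langle f-\mathcal Av,u-v\rangle\dd t\ge0$ for all $v\in L^q(0,T;V)$. Minty's argument yields $f=\mathcal Au$.

Suppose that $\tilde u\in L^q_\loc(\R_+;V)$ solves the same equation. Put
\[
y^\e=\rho_\e*(u-\tilde u),\qquad f^\e=\rho_\e*(\mathcal Au-\mathcal A\tilde u).
\]
Then $y^\e+I^\alpha f^\e=0$, so $f^\e=-\D y^\e$ takes values in $E$. By \eqref{energy},
\[
\|y^\e\|_2^2+2\int_0^Tw_{1+\alpha}(T-t)\langle f_t^\e,y_t^\e\rangle\dd t\le0 .
\]
As $\e\to0$, the integral converges to a nonnegative limit. Therefore $\tilde u=u$.

We now apply these facts path by path with $X=\mathcal X(u)$. The solution of Theorem \ref{main} satisfies the variational equation, and the moment bound follows from \eqref{Vbound} and Lemma \ref{noise}. Conversely, every process $\tilde u$ as in the statement equals $\mathcal S(u_0,\mathcal X(\tilde u))$, so it is the solution of Theorem \ref{main}.
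\end{proof}

Let $\mathcal O\subset\R^d$ be a bounded smooth domain, and let $\beta^1,\beta^2,\dots$ be independent Brownian motions. The following two equations, with Dirichlet boundary conditions, satisfy \eqref{var}; see \cite{LR}. By Theorem \ref{varthm}, both are well posed for all $0<\alpha<1$ and $0\le\gamma<(1+\alpha)/2$.

\begin{enumerate}
\item The $q$-Laplace equation, with $1<q<\infty$, $E=L^2(\mathcal O)$ and $V=W_0^{1,q}(\mathcal O)\cap L^2(\mathcal O)$:
\[
\partial_t^\alpha(u-u_0)=\operatorname{div}(|\nabla u|^{q-2}\nabla u)+\partial_t^\gamma\sum_j\int_0^t\sigma_j(u_s)\dd\beta_s^j .
\]
Here $\sigma_j:\R\to\R$ satisfy $\sum_j(\sigma_j(0)^2+\mathrm{Lip}(\sigma_j)^2)<\infty$.
\item The porous medium equation, with $2\le q<\infty$, $E=H^{-1}(\mathcal O)$ and $V=L^q(\mathcal O)$:
\[
\partial_t^\alpha(u-u_0)=\Delta(|u|^{q-2}u)+\partial_t^\gamma\sum_j\int_0^te_ju_s\dd\beta_s^j .
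\]
Here $\sum_j\|e_j\|_{W^{1,\infty}}^2<\infty$.
\end{enumerate}
For deterministic $u_0\in E$ the solutions have continuous paths in $E$. Jump terms as in Assumption \ref{lipschitz} may be added, at the cost of this continuity.

\begin{rem}
Theorem \ref{main} needs no Gelfand triple. It applies to every maximal monotone operator, and so to the total variation flow and to obstacle problems. It also applies to the realizations in $L^p(\mathcal O)$ of $m$-completely accretive operators \cite{BC}, with $r=p\wedge2$.
\end{rem}

\appendix

\section{Fractional integrals and differences}\label{aA}

Let
\[
\mu(\mathrm dh)=\frac{\alpha}{\Gamma(1-\alpha)}\,h^{-1-\alpha}\dd h\quad\text{on }(0,\infty),
\]
so that $\mu((t,\infty))=w_{1-\alpha}(t)$. Suppose that $v$ is of class $C^1$ on $\R$ and constant on $(-\infty,0]$. By Fubini's theorem,
\begin{equation}\label{march}
\D v:=\int_0^\infty\Delta_hv\,\mu(\mathrm dh)=w_{1-\alpha}*v' .
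\end{equation}
Since $w_\alpha*w_{1-\alpha}=w_1$, we have $I^\alpha\D v=v-v(0)$. Likewise $\D I^\alpha f=f$ for smooth $f$ vanishing on $(-\infty,0]$.

We have $\Delta_h\Delta_h=2\Delta_h-\Delta_{2h}$ and $\int_0^\infty\Delta_{2h}v\,\mu(\mathrm dh)=2^\alpha\D v$. This gives Marchaud's second-difference formula \cite{SKM}:
\begin{equation}\label{march2}
\D v=\kappa\int_0^\infty\Delta_h\Delta_hv\,\mu(\mathrm dh),\qquad\kappa=\frac1{2-2^\alpha}.
\end{equation}

Fix $0\le\rho\in C_c^\infty(0,1)$ with $\int\rho=1$, and put $\rho_\e=\e^{-1}\rho(\cdot/\e)$. A delay does not increase the $L^p(0,T)$ norm of a function which vanishes for negative times. So for $X\in\W^{\theta,p}$, dominated convergence gives $[\Delta_sX]_{\theta,p}\to0$ as $s\to0$, and hence $\rho_\e*X\to X$ in $\W^{\theta,p}$. If $\theta p>1$, the fractional Sobolev embedding shows that $X$ is continuous on $\R$; in particular $X_0=0$.

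If $B$ is Lipschitz, the equation $u+I^\alpha B(u)=Y$ has a unique solution in $L^p_\loc$, $1\le p<\infty$, or in the continuous functions, according to the regularity of $Y$. It is the limit of the Picard iterates. This follows from $\int_0^\infty e^{-\beta t}w(t)\dd t=\beta^{-\alpha}$.

\begin{lem}\label{kernel}
\begin{enumerate}
\item If $1\le s<1/(1-\alpha)$, then $\|\Delta_hw\|_s\le C(h\wedge1)^{\alpha-1+1/s}$ for all $h>0$.
\item If $H=1/r+\alpha-\gamma>0$ and $\eta<H\wedge1$, then $\|\Delta_hk\|_r\le Ch^\eta$ for $h\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h\le1$. On $(0,2h)$ we estimate the two terms of $\Delta_hw_\beta$ separately. For $t>2h$ we use $|\Delta_hw_\beta(t)|\le Ch\,t^{\beta-2}$. Integration with $\beta=\alpha$ and $\beta=1+\alpha-\gamma$ gives the two bounds. For $h>1$ use $\|\Delta_hw\|_s\le2\|w\|_s$.
\end{proof}

\begin{lem}\label{besov}
Let $\theta>\alpha/r$, $r\le p<\infty$ and $0\le\delta<\theta$. Then
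\[
\int_0^\infty(h\wedge1)^{\alpha-\delta}\|\Delta_hX\|_p\,\mu(\mathrm dh)\le C[X]_{\theta,p},\qquad\int_0^\infty\|\Delta_hX\|_p^r\,\mu(\mathrm dh)\le C[X]_{\theta,p}^r .
\]
\end{lem}

\begin{proof}
On $(1,\infty)$ the measure $\mu$ is finite and $\|\Delta_hX\|_p\le2\|X\|_p$. Put $\omega(h)=h^{-\theta}\|\Delta_hX\|_p$. On $(0,1)$ the two integrals are constant multiples of $\int_0^1h^{\theta-\delta}\omega(h)\,\frac{\mathrm dh}h$ and $\int_0^1h^{r\theta-\alpha}\omega(h)^r\,\frac{\mathrm dh}h$. Both exponents of $h$ are positive, so H\"older's inequality applies.
\end{proof}

\section{An inequality of It\^o type}\label{aB}

\begin{thm}\label{ito}
Let $\alpha/r<\theta<1$, $y_0\in E$, $f\in L^r_\loc(\R_+;E)$, $X\in\W^{\theta,r}$ and $y=y_0+X-I^\alpha f$. Then, a.e.\ on $\R_+$,
\begin{equation}\label{itoineq}
\psi(y)+I^\alpha[\psi'(y)f]\le\psi(y_0)+R_1+R_2,
\end{equation}
where
\begin{equation}\label{R}
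R_1=\kappa\int_0^\infty(\Delta_hw)*\big[\psi'(y)\Delta_hX\big]\,\mu(\mathrm dh),\qquad R_2=L\kappa^r\int_0^\infty w*|\Delta_hX_{\cdot-h}|^r\,\mu(\mathrm dh).
\end{equation}
\end{thm}

\begin{proof}
\textbf{Step 1.} Let $\mathcal B(x,x')=\psi(x)-\psi(x')-\psi'(x')(x-x')$ be the Bregman remainder. By convexity and \eqref{smooth},
\[
\psi(x')+\psi'(x')(x+v-x')\le\psi(x+v)\le\psi(x)+\psi'(x)v+L|v|^r .
\]
This gives the following standard inequality of convex analysis:
\begin{equation}\label{coco}
(\psi'(x')-\psi'(x))v\le\mathcal B(x,x')+L|v|^r,\qquad x,x',v\in E .
\end{equation}

\textbf{Step 2.} Suppose that $X$ and $f$ are smooth on $\R$. Extend $y$ by $y_0$ to negative times, and put $\phi_t=\psi'(y_t)$. Then $\D y+f=\D X$. By \eqref{march},
\begin{equation}\label{chain}
\phi_t\,\D y(t)=\D[\psi(y)](t)+\int_0^\infty\mathcal B(y_{t-h},y_t)\,\mu(\mathrm dh).
\end{equation}
The product rule for differences, followed by \eqref{coco} with $x=y_{t-h}$, $x'=y_t$ and $v=-\kappa\Delta_hX_{t-h}$, yields
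\begin{align*}
\kappa\,\phi_t\,\Delta_h\Delta_hX_t&=\kappa\,\Delta_h[\phi\,\Delta_hX](t)-\kappa(\phi_t-\phi_{t-h})\Delta_hX_{t-h}\\
&\le\kappa\,\Delta_h[\phi\,\Delta_hX](t)+\mathcal B(y_{t-h},y_t)+L\kappa^r|\Delta_hX_{t-h}|^r .
\end{align*}
All terms are $O(h\wedge1)$, locally uniformly in $t$, so we may integrate with respect to $\mu$. By \eqref{march2}, the left-hand side becomes $\phi_t\,\D X(t)=\phi_t\,\D y(t)+\phi_tf_t$. The integral of $\mathcal B$ cancels against the one in \eqref{chain}. We obtain
\[
\D[\psi(y)]+\phi f\le\kappa\int_0^\infty\Delta_h[\phi\,\Delta_hX]\,\mu(\mathrm dh)+L\kappa^r\int_0^\infty|\Delta_hX_{\cdot-h}|^r\,\mu(\mathrm dh).
\]
Now convolve with $w\ge0$. The function $\phi\,\Delta_hX$ vanishes for negative times, so $\Delta_h$ can be moved onto $w$. This proves \eqref{itoineq} for smooth data.

\textbf{Step 3.} In general, apply Step 2 to $X^\e=\rho_\e*X$, $f^\e=\rho_\e*f$ and $y^\e=y_0+X^\e-I^\alpha f^\e$. These functions converge in $L^r(0,T;E)$ to $X$, $f$ and $y$. By the H\"older continuity of $\psi'$, we have $\psi'(y^\e)\to\psi'(y)$ in $L^{r'}(0,T;E^*)$. Hence the left-hand side of \eqref{itoineq} converges in $L^1(0,T)$.

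For each $h$, the integrands in \eqref{R} also converge in $L^1(0,T)$. Their norms are bounded by $C(h\wedge1)^\alpha\|\Delta_hX\|_r$ and $C\|\Delta_hX\|_r^r$, respectively, and these bounds are $\mu$-integrable by Lemma \ref{besov}. Dominated convergence completes the proof.
\end{proof}

\end{document}
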